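\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
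\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Local Calabi--Yau varieties without stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence theorem for Bridgeland stability conditions on projective varieties does not extend to compactly supported sheaves on quasi-projective varieties. If $X$ is a smooth complex projective variety of dimension at least two whose canonical bundle is ample and globally generated, then the Calabi--Yau variety $\Tot(\omega_X)$ carries no stability condition, numerical or otherwise.

We also prove that the total space of a line bundle on a surface carries a geometric stability condition if and only if the line bundle is not big. Thus a local surface has one exactly when the surface is not of general type.
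\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a smooth complex projective variety. A stability condition on $\Db(X)$, in the sense of Bridgeland~\cite{bri}, singles out a class of semistable complexes and gives every complex a Harder--Narasimhan filtration. It is the starting point for moduli spaces of complexes and for wall-crossing in Donaldson--Thomas theory. For a long time it was not known whether such a structure always exists. C.~Li~\cite{li} recently proved that it does, and his theorem has been extended to all projective schemes in~\cite{fam}.

Much of Donaldson--Thomas theory, however, takes place on noncompact varieties, such as the total space $Y = \Tot(\cE)$ of a vector bundle on $X$. Here one works with the category $\Dc(Y)$ of complexes with compact support, or with the subcategory $\Db_X(Y)$ of complexes supported on the zero section. When $\cE = \omega_X$, both are Calabi--Yau categories, and $Y$ is called a \emph{local Calabi--Yau variety}. The case $X = \PP^2$ was studied in~\cite{bri:local,bm}, and the case of an arbitrary surface is the setting of Vafa--Witten theory~\cite{tt}. The most general existence result we know of is~\cite[Theorem~1.6]{fam}: the category $\Db_X(Y)$ has a stability condition if $\cE^\vee$ is globally generated or is an ample line bundle. This covers canonical bundles of Fano varieties. It leaves open whether every local Calabi--Yau variety, or indeed every smooth quasi-projective variety, has a stability condition on its compactly supported complexes.

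Our main purpose is to show that the answer is no. We prove that if $\dim X \ge 2$ and $\cE$ has an ample, globally generated line subbundle, then neither $\Dc(Y)$ nor $\Db_X(Y)$ has a stability condition (Theorem~\ref{thm:main}). This applies to the canonical bundle of a quintic surface, and to the complement of a point in $\PP^3$. We use Bridgeland's original locally finite stability conditions, so the central charge need not be numerical, and no support property is assumed. Together with~\cite{fam}, the theorem settles the question for complete intersections $X$ of dimension at least two: $\Db_X(\Tot(\omega_X))$ has a stability condition if and only if $X$ is not of general type.

Our second purpose is to locate the exact boundary when $X$ is a surface. A stability condition is \emph{geometric} if the skyscraper sheaves are stable of a common phase. We prove that the total space of a line bundle $N$ on a surface has a geometric stability condition if and only if $N$ is not big (Theorem~\ref{thm:surface}). If the surface has finite Albanese morphism, the word ``geometric'' can be omitted.

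The obstruction comes from thickenings of a surface with positive normal bundle. The $k$th thickening is slope stable, but it violates Bogomolov's inequality: after a suitable twist, its central charge has real part of order $k^3$. On a projective threefold this is harmless, because the thickening can be destabilized by the two line bundles that resolve it. (This is the decay of a polar D4-brane described by Denef and Moore~\cite{dm}.) Those line bundles are not available among compactly supported complexes, and we show that nothing can replace them. To do so for an arbitrary stability condition, we need to know where stable objects are supported. Fu, Li, and Zhao~\cite{flz} obtained such information on varieties with finite Albanese morphism from Polishchuk's theorem on actions of connected groups~\cite{pol}. We use an infinitesimal form of their idea. It applies to translations along the fibers of $Y$, even though these do not preserve the zero section.

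The paper is arranged in the following way. Section~\ref{sect:stable} compares the phases of stable objects with those of skyscraper sheaves, and Section~\ref{sect:ladders} constructs the obstruction. In Section~\ref{sect:symm}, we bound the supports of stable factors. The two theorems are proved in Sections~\ref{sect:total1} and~\ref{sect:total2}. In Section~\ref{sect:graded}, we observe that the obstruction disappears for $\Gm$-equivariant sheaves.

For local surfaces, one question remains. If $S$ is of general type, its Albanese morphism is not finite, and $\omega_S$ is not both ample and globally generated, then we exclude only those stability conditions on $\Tot(\omega_S)$ for which the points of $S$ are stable. We do not know whether others can exist.

\section{Stable objects and skyscraper sheaves}
\label{sect:stable}

In this section we fix conventions, and we work out what the stability of skyscraper sheaves implies for objects with support of dimension at most two.

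\subsection{Conventions}

Varieties are irreducible and defined over $\C$, functors are derived, and $h^i$ denotes the $i$th cohomology sheaf. Let $Y$ be a smooth quasi-projective variety of dimension $n$. We write $\Dc(Y)$ for the category of bounded coherent complexes with proper support and, for a projective subvariety $X \subset Y$, we write $\Db_X(Y)$ for the category of those supported set-theoretically on $X$. Throughout, $\cD$ is one of these categories, and in the second case all surfaces $S$ considered below lie in $X$. The letters $x$ and $x'$ denote closed points.

A \emph{stability condition} on $\cD$ is a locally finite stability condition $(Z,\cP)$ as in~\cite{bri}. The central charge $Z: K_0(\cD) \to \C$ is an arbitrary homomorphism. Stability conditions with the support property are locally finite, so they are included. We put
\[
\cA = \cP((0,1]) \qquad\text{and}\qquad \deg = \im Z.
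\]
Thus $\deg \ge 0$ on the abelian category $\cA$, with equality exactly on $\cP(1)$.

By local finiteness, each $\cP(\phi)$ is an abelian category of finite length. The \emph{stable factors} of an object $E \ne 0$ are the composition factors of its Harder--Narasimhan factors. Their supports cover $\supp E$. There are nonzero morphisms
\begin{equation}\label{eqn:extreme}
A_+ \to E \qquad\text{and}\qquad E \to A_-,
\end{equation}
where $A_+$ is a stable factor of largest phase and $A_-$ is one of smallest phase. Until the end of Section~\ref{sect:symm}, we suppose that a stability condition on $\cD$ is given.

\begin{lem}\label{lem:mass}
For $E \in \cA$, let $M(E)$ be the supremum of $-\re Z(F)$ over all subobjects $F \subset E$ in $\cA$.
\begin{enumerate}
\item If $0 \to E' \to E \to E'' \to 0$ is exact, then $M(E') \le M(E) \le M(E') + M(E'')$.
\item $M(E)$ is finite, and $M(E) \le |Z(E)|$ if $E$ is semistable.
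\end{enumerate}
\end{lem}
\begin{proof}
A subobject of $E$ is an extension of a subobject of $E''$ by one of $E'$. This gives~(1). Let $E$ be semistable of phase $\phi$, and let $0 \ne F \subset E$. If $\phi < 1$, then $Z(F)$ has phase at most $\phi$ and $0 < \deg F \le \deg E$, so $-\re Z(F) \le \max(0, -\re Z(E))$. If $\phi = 1$, then $F$ and $E/F$ lie in $\cP(1)$, so $|Z(F)| \le |Z(E)|$. Finiteness in general follows by applying~(1) to the Harder--Narasimhan filtration.
\end{proof}

\subsection{Phases of points}

The next lemma is a version of the argument in~\cite[Lemma~10.1]{bri:k3}. For $x \in \supp A$, let $p_x(A)$ and $q_x(A)$ be the lowest and highest degrees in which the derived fiber of $A$ at $x$ has cohomology.

\begin{lem}\label{lem:phase}
Let $A$ be stable of phase $\phi$, and let $x \in \supp A$ be such that $\cO_x$ is stable of phase $\psi$.
\begin{enumerate}
\item We have $\psi - p_x(A) - n \le \phi \le \psi - q_x(A)$.\label{it:fiber}
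\item If $h^i(A)_x \ne 0$, then $\phi \le \psi - i$.\label{it:upper}
\item Let $V \ni x$ be a closed subvariety of dimension $e$ with generic point $\zeta$. If $i$ is the least integer with $h^i(A)_\zeta \ne 0$, and $\zeta$ is an associated point of $h^i(A)$, then $\phi \ge \psi - i - e$.\label{it:lower}
\end{enumerate}
All these inequalities are strict unless $A$ is a shift of $\cO_x$.
\end{lem}
\begin{proof}
The space $\Hom(A, \cO_x[-j])$ is dual to the $j$th cohomology of the fiber, and by Serre duality it is also dual to $\Hom(\cO_x[-j-n], A)$. A nonzero morphism between stable objects either increases the phase or is an isomorphism. This proves~\eqref{it:fiber} and the assertion on strictness. In~\eqref{it:upper}, we have $q_x(A) \ge i$ by Nakayama's lemma.

In~\eqref{it:lower}, there is a nonzero morphism $\C(\zeta)[-i] \to A_\zeta$. Since $\cO_{Y,\zeta}$ is regular of dimension $n-e$, the Koszul resolution of $\C(\zeta)$ shows that the fiber of $A$ at $\zeta$ has cohomology in degree $i - (n-e)$. By semicontinuity, $p_x(A) \le i + e - n$.
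\end{proof}

For a central charge that is not numerical, it is not obvious that the phases of different points are related at all.

\begin{lem}\label{lem:equal}
Let $S \subset Y$ be a smooth projective surface. Suppose that $\cO_x$ is stable for every $x \in S$, and that some stable object has support $S$. Then the phase $\psi(x)$ of $\cO_x$ is independent of $x \in S$.
\end{lem}
\begin{proof}
Let $A$ be stable of phase $\phi$ with support $S$, and let $i$ be the least degree in which it has cohomology at the generic point of $S$. Lemma~\ref{lem:phase} gives $\phi + i < \psi(x) < \phi + i + 2$ for all $x \in S$. Hence
\begin{equation}\label{eqn:osc}
|\psi(x) - \psi(x')| < 2 \qquad\text{for all $x, x' \in S$.}
\end{equation}
Any two points of $S$ lie on a smooth projective curve $C \subset S$. Let $\iota: C \to Y$ be the inclusion, and let $\psi_-$ and $\psi_+$ be the infimum and supremum of $\psi$ on $C$. We claim that for each line bundle $L$ on $C$, the phases of the stable factors of $\iota_*L$ lie in the closed interval $I$ with endpoints $\psi_-$ and $\psi_+ - 1$.

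Take $A_\pm$ as in~\eqref{eqn:extreme}, with phases $\phi_\pm$. Recall that a complex on $C$ is the direct sum of its shifted cohomology sheaves. Since $\Hom(\iota^*A_+, L) \ne 0$, either $h^0(\iota^*A_+)$ has positive rank or $h^1(\iota^*A_+) \ne 0$. Thus either $q_x(A_+) \ge 0$ for all $x \in C$, or $q_x(A_+) \ge 1$ for some $x \in C$. By Lemma~\ref{lem:phase}\eqref{it:fiber}, $\phi_+ \le \psi_-$ or $\phi_+ \le \psi_+ - 1$.

Similarly, $\Hom(L, \iota^!A_-) \ne 0$, and $\iota^!$ differs from $\iota^*[1-n]$ by a line bundle. So $h^{1-n}(\iota^*A_-)$ has positive rank, or it has nonzero torsion, or $h^{-n}(\iota^*A_-) \ne 0$. In the first case $p_x(A_-) \le 1-n$ for all $x \in C$, and in the other two $p_x(A_-) \le -n$ for some $x \in C$. Hence $\phi_- \ge \psi_+ - 1$ or $\phi_- \ge \psi_-$. This proves the claim.

Let $\omega = \psi_+ - \psi_- \in [0,2]$, so that $I$ has length $|1 - \omega| \le 1$. For $x \in C$ and all $j \in \Z$, the number
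\[
Z(\cO_C(jx)) = Z(\cO_C) + jZ(\cO_x)
\]
lies in the closed convex cone spanned by $\exp(\pi\sqrt{-1}\,I)$. That cone must therefore be a half-plane whose boundary contains $Z(\cO_x)$. So $\omega \in \{0,2\}$, and $\psi(x) \in \psi_- + \Z$ for all $x \in C$. In particular the values $\psi_\pm$ are attained, and~\eqref{eqn:osc} forces $\omega = 0$.
\end{proof}

\subsection{Tame sheaves}

\begin{defn}\label{defn:tame}
A coherent sheaf $E \in \cD$ is \emph{tame} if each of its stable factors has support of dimension at most two, and $\cO_x$ is stable of phase $1$ for each point $x$ of that support.
\end{defn}

\begin{lem}\label{lem:tame}
If $E$ is tame, there is an exact sequence of sheaves
\[
0 \to F \to E \to Q \to 0
\]
with $F \in \cA$ and $Q[1] \in \cA$, in which $Q$ is zero or pure of dimension two. If $\deg F = 0$, then $F$ has finite support.
\end{lem}
\begin{proof}
Let $A$ be a stable factor of $E$, shifted so that its phase $\phi$ lies in $(0,1]$, and suppose that it is not a skyscraper sheaf $\cO_x$. By Lemma~\ref{lem:phase}\eqref{it:upper}, $h^i(A) = 0$ for $i > 0$, and also for $i = 0$ if $\phi = 1$. Now let $h^i(A)$ be the lowest nonzero cohomology sheaf, and let $e \le 2$ be the dimension of any of its associated points. Lemma~\ref{lem:phase}\eqref{it:lower} gives $i > 1 - \phi - e \ge -e$. Thus $i \ge -1$, and $i = -1$ forces $e = 2$.

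It follows that any iterated extension of such objects and of skyscraper sheaves has cohomology only in degrees $-1$ and $0$, and that its $h^{-1}$ is zero or pure of dimension two. If all the factors have phase $1$, its $h^0$ has finite support.

In particular, a stable factor of $E$ of phase $> 1$ lives in degrees $\le -1$, and one of phase $\le -1$ lives in degrees $\ge 1$. By~\eqref{eqn:extreme}, neither occurs. The Harder--Narasimhan filtration therefore gives a triangle $F \to E \to Q \to$ in which $F$ and $Q[1]$ are iterated extensions of the kind just described. The long exact sequence of cohomology shows that $F$ and $Q$ are sheaves, and the remaining assertions follow.
\end{proof}

\section{Ladders}
\label{sect:ladders}

We now introduce the thickenings that obstruct stability conditions. Let $S \subset W \subset Y$ be smooth closed subvarieties, where $S$ is a projective surface and $W$ is a threefold.

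\begin{defn}\label{defn:ladder}
A \emph{ladder} along $S$ is an increasing sequence $(G_j)_{j \in \Z}$ of quasicoherent subsheaves of the constant sheaf $\C(W)$ on $W$ such that:
\begin{enumerate}
\item $G_j$ agrees with $\cO_W(jS)$ at the generic point of $S$.
\item $L_j = G_j/G_{j-1}$ is a line bundle on $S$.
\item There are an integer $m \ge 1$ and a smooth very ample curve $C \subset S$ with $L_{j+m} \cong L_j(C)$ for all $j$.
\end{enumerate}
For $a \le b$ and $t \ge 0$, we let $T(a,b,t) \subset G_b/G_{a-1}$ be the preimage of $L_b(-tC) \subset L_b$.
\end{defn}

The coherent sheaf $T = T(a,b,t)$ has a filtration with successive quotients
\begin{equation}\label{eqn:layers}
L_a,\ L_{a+1},\ \ldots,\ L_{b-1},\ L_b(-tC) \cong L_{b-tm}.
\end{equation}
We call the terms of this filtration, including $0$ and $T$, the \emph{steps} of $T$.

\begin{exa}\label{exa:ample}
If the normal bundle $N$ of $S$ in $W$ is ample, then $G_j = \cO_W(jS)$ is a ladder, with $L_j = N^j$.
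\end{exa}

\begin{exa}\label{exa:big}
Let $N$ be a big line bundle on $S$, and let $W = \Tot(N) = \Spec_S \bigoplus_{i \le 0} N^i$. By Kodaira's lemma, $N^m \cong \cO_S(C + D)$ for some $m \ge 1$, some smooth very ample curve $C$, and some effective divisor $D$. Put
\[
L_j = N^j(-\lfloor j/m \rfloor D) \qquad\text{and}\qquad G_j = \bigoplus_{i \le j} L_i.
\]
Since $N^{-1} \otimes L_i \subset L_{i-1}$, each $G_j$ is a quasicoherent sheaf on $W$, and these sheaves form a ladder. The sheaves $T(a,b,t)$ are graded, so they are equivariant for the scaling action of $\Gm$.
\end{exa}

\begin{lem}\label{lem:steps}
Every subsheaf $F \subset T(a,b,t)$ is contained in a step $\bar F$ such that $\bar F/F$ has support of dimension at most one.
\end{lem}
\begin{proof}
The stalk of $T = T(a,b,t)$ at the generic point of $S$ is a cyclic torsion module over a discrete valuation ring. Its only submodules are the stalks of the steps. Let $\bar F$ be the step with the same stalk as $F$. The map $F \to T/\bar F$ vanishes generically, and hence everywhere, because $T/\bar F$ is an iterated extension of line bundles on $S$.
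\end{proof}

\begin{prop}\label{prop:obstruction}
Given a ladder along $S$, it is impossible for all coherent $\cO_S$-modules and all the sheaves $T(a,b,t)$ to be tame.
\end{prop}
\begin{proof}
Suppose they are all tame. Then $\cO_x$ is stable of phase $1$ for each $x \in S$. By Lemma~\ref{lem:tame}, a coherent $\cO_S$-module with support of dimension at most one lies in $\cA$. Taking extensions, we find that every coherent sheaf of dimension at most one supported on $S$ lies in $\cA$, and so has nonnegative degree. In Lemma~\ref{lem:steps}, we therefore have
\begin{equation}\label{eqn:satur}
\deg F \le \deg \bar F.
\end{equation}

We first compute central charges. Points have degree $0$, so all line bundles on $C$ have the same degree $\delta \ge 0$. Let $P \subset C$ be the zero scheme of a nonzero section of $\cO_C(C)$, and put $\mu = -Z(\cO_P)$, a positive real number. For a line bundle $L$ on $S$ and $q \in \Z$, we have
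\begin{align*}
Z(L(qC)|_C) &= Z(L|_C) - q\mu, \\
Z(L(qC)) &= Z(L) + qZ(L|_C) - \tfrac12 q(q+1)\mu.
\end{align*}
If $\delta$ were $0$, then for $q \ll 0$ the object $L(qC)|_C$ of $\cA$ would have positive real central charge. So $\delta > 0$. Applying the second formula to $L_0, \ldots, L_{m-1}$, we obtain
\begin{equation}\label{eqn:growth}
\deg L_j = \frac{\delta}{m}\, j + O(1), \qquad
-\re Z(L_j) = \frac{\mu}{2m^2}\, j^2 + O(|j|+1).
\end{equation}

Next, let $k$ be a large integer, and let $b \ge -k$ be the least integer such that
\[
\deg L_{-k} + \deg L_{-k+1} + \cdots + \deg L_b > 0.
\]
By~\eqref{eqn:growth}, the terms with index at most $-k/2$ are negative, while the sum up to index $2k$ is positive. Hence $-k/2 < b \le 2k$. Increasing $t$ by one lowers the degree of $T(-k,b,t)$ by $\delta$. Let $t \ge 0$ be the largest integer for which that degree is positive, and put
\[
T = T(-k,b,t) \qquad\text{and}\qquad T' = T(-k,b,t+1).
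\]
Then $\deg T > 0$, whereas all other steps of $T$, and all steps of $T'$, have degree at most $0$.

Apply Lemma~\ref{lem:tame} to $T$. If $Q \ne 0$, then $Q$ has dimension two, so $\bar F \ne T$ and $\deg F \le 0$ by~\eqref{eqn:satur}. Also $\deg Q \le 0$, because $Q[1] \in \cA$. This contradicts $\deg T > 0$, so $T \in \cA$. Now apply the same lemma to $T'$. This time~\eqref{eqn:satur} gives $\deg F = 0$, so $F$ has finite support. As $T'$ is pure of dimension two, $F = 0$, and $T'[1] \in \cA$. We have thus found an exact sequence in $\cA$:
\[
0 \to T \to T/T' \to T'[1] \to 0.
\]
In the notation of Lemma~\ref{lem:mass}, it shows that
\begin{equation}\label{eqn:contra}
-\re Z(T) \le M(T/T').
\end{equation}

Finally, we estimate the two sides. Write $b - tm = e + qm$ with $0 \le e < m$. Then $q \le 2k$, and $T/T' \cong L_e(qC)|_C$. If $q \le 0$, this is a subobject of $L_e|_C$ in $\cA$. If $q > 0$, it is an extension by $L_e|_C$ of a sheaf of finite length, which is semistable with central charge $-q\mu$. By Lemma~\ref{lem:mass},
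\[
M(T/T') \le \max_{0 \le e < m} M(L_e|_C) + 2k\mu.
\]
On the other hand, $-\re Z(T)$ is the sum of the numbers $-\re Z(L_j)$ over the list~\eqref{eqn:layers}. By~\eqref{eqn:growth}, these numbers are bounded below independently of $j$. The list has at most $3k+1$ entries, and it includes every $L_j$ with $-k \le j \le -k/2$. So $-\re Z(T) \ge ck^3$ for a constant $c > 0$ and all large $k$. This contradicts~\eqref{eqn:contra}.
\end{proof}

\begin{cor}\label{cor:threefold}
Let $Y$ be a smooth quasi-projective threefold containing a smooth projective surface $S$ with ample normal bundle. Then $\Db_S(Y)$ has no geometric stability condition. If $Y$ is not projective, neither does $\Dc(Y)$.
\end{cor}
\begin{proof}
In both cases, all supports have dimension at most two. Rotate a geometric stability condition so that the points have phase $1$. Then every sheaf is tame, contrary to Proposition~\ref{prop:obstruction} and Example~\ref{exa:ample}.
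\end{proof}

\section{Infinitesimal Symmetries}
\label{sect:symm}

To apply Proposition~\ref{prop:obstruction} to an arbitrary stability condition, we must bound the supports of stable factors. From now on, $\pi: Y \to X$ is the total space of a vector bundle $\cE$ on a smooth projective variety, and we identify $X$ with the zero section.

\begin{defn}
An \emph{infinitesimal symmetry} of $\cD$ is a natural transformation $\eta$ from the identity functor to the shift functor $[1]$. It \emph{fixes} an object $E$ if $\eta_E: E \to E[1]$ is zero.
\end{defn}

\begin{lem}\label{lem:fixed}
Let $A$ be a stable factor of $E$. There is an object $B$ with $\supp B = \supp A$ that is fixed by every infinitesimal symmetry fixing $E$.
\end{lem}
\begin{proof}
Suppose $\eta$ fixes $E$, and let $F \to E \to Q \to$ be a triangle with $\Hom(F,Q) = 0$. By naturality, the composition of $\eta_F$ with $F[1] \to E[1]$ vanishes. So $\eta_F$ factors through a morphism $F \to Q$, and is zero. In the same way, $\eta_Q$ factors through a morphism $F[1] \to Q[1]$, and is zero.

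We may therefore assume that $E$ lies in some $\cP(\phi)$, and argue by induction on its length. Choose a stable quotient $A'$ of $E$. Let $Q$ be a quotient of maximal length among those whose composition factors are all isomorphic to $A'$, and let $F$ be the kernel. Then $\Hom(F,A') = 0$, so $\Hom(F,Q) = 0$, and every $\eta$ fixing $E$ fixes $F$ and $Q$. If $A \not\cong A'$, apply the induction hypothesis to $F$. Otherwise, take $B = Q$. At any point, the highest nonzero cohomology stalk of $A$ is a quotient of the corresponding stalk of its iterated self-extension $Q$, so the two supports agree.
\end{proof}

\subsection{Vector fields}

Let $\xi$ be a vector field on $Y$. A \emph{$\xi$-connection} on a sheaf is a $\C$-linear endomorphism $\nabla$ satisfying $\nabla(fv) = \xi(f)v + f\nabla(v)$. Contracting the Atiyah class with $\xi$ gives an infinitesimal symmetry $\eta^\xi$. We use two standard properties of the Atiyah class (see~\cite[\S 10.1]{hl}). First, $\eta^\xi$ fixes any sheaf that has a $\xi$-connection. Second, on a complex of free modules with chosen bases and differential $d$, it is represented up to sign by the matrices $\xi(d)$.

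\begin{prop}\label{prop:field}
Let $\xi$ be tangent to the fibers of $\pi$. If a sheaf $E \in \cD$ has a $\xi$-connection, then $\xi$ vanishes on the support of each stable factor of $E$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:fixed}, it is enough to show that $\xi$ vanishes on the support of any $B \in \cD$ fixed by $\eta^\xi$. Let $V$ be an irreducible component of $\supp B$, with generic point $\zeta$, and let $\fm \subset \cO_{Y,\zeta}$ be the maximal ideal. Represent $B_\zeta$ by a bounded complex of finite free modules, and let $\xi$ act on it coordinatewise. By assumption, $\xi(d) = du - ud$ for some linear map $u$ of degree $0$. Then $\xi + u$ commutes with $d$, so it induces a $\xi$-connection on each cohomology module.

Let $H$ be a nonzero cohomology module. It has finite length, and by the Leibniz rule its annihilator is stable under $\xi$. Given $f \in \fm$, let $r \ge 1$ be minimal with $f^rH = 0$. Then $rf^{r-1}\xi(f)H = 0$, so $\xi(f)$ is not a unit. Hence $\xi(\fm) \subset \fm$, and $\xi$ induces a derivation of $\C(V)$. This derivation kills $\C(\pi(V))$. Since $V$ is proper and $\pi$ is affine, $\C(V)$ is a finite extension of $\C(\pi(V))$. So the derivation is zero, which means that $\xi$ vanishes on $V$.
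\end{proof}

\begin{cor}\label{cor:support}
Let $E \in \cD$ be a coherent sheaf.
\begin{enumerate}
\item If $E$ is $\Gm$-equivariant, its stable factors are supported on $X$.\label{it:euler}
\item If $s \in H^0(X,\cE)$ and $E$ is supported scheme-theoretically on $\pi^{-1}(\{s = 0\})$, then its stable factors are supported on $\pi^{-1}(\{s = 0\})$.\label{it:transl}
\end{enumerate}
\end{cor}
\begin{proof}
For~\eqref{it:euler}, let $\xi$ be the Euler field, whose zero locus is $X$. Differentiating the action on $E$ gives a $\xi$-connection. For~\eqref{it:transl}, let $\xi$ be the field that generates translation by $s$. Its zero scheme is $\pi^{-1}(\{s = 0\})$, so the zero endomorphism of $E$ is a $\xi$-connection.
\end{proof}

\subsection{Stability of points}

The second case of the following proposition is modeled on~\cite{flz}.

\begin{prop}\label{prop:points}
The sheaf $\cO_x$ is stable for every $x \in X$ under either of the following hypotheses:
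\begin{enumerate}
\item $\cE$ has a line subbundle $N$ that is ample and globally generated.
\item The Albanese morphism of $X$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that each stable factor $A$ of $\cO_x$ has finite support. As $\pi$ is finite on $\supp A$, it suffices to show that $\pi(\supp A)$ is finite. In case~(1), the sections of $N$ define a finite morphism to a projective space. Those vanishing at $x$ therefore have finitely many common zeros, and Corollary~\ref{cor:support}\eqref{it:transl} applies.

In case~(2), regard $\alpha \in H^1(X,\cO_X)$ as a morphism $\cO_X \to \cO_X[1]$. Tensoring with $\pi^*\alpha$ is an infinitesimal symmetry. It fixes $\cO_x$, since $\alpha$ vanishes on an affine neighborhood of $x$. So for $B$ as in Lemma~\ref{lem:fixed}, every $\alpha$ acts by zero on $\pi_*B \in \Db(X)$. Suppose that $\pi(\supp B)$ contains a curve, with normalization $\nu: C \to X$. Some shift of a nonzero vector bundle $U$ is then a direct summand of $\nu^*\pi_*B$. We have $\mathrm{id}_U \otimes \nu^*\alpha = 0$, and taking the trace gives $\nu^*\alpha = 0$ for all $\alpha$. By Hodge symmetry, $\nu^*$ also kills all global $1$-forms. So the Albanese morphism contracts the curve, a contradiction.

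A stable object with finite support is indecomposable, so it is supported at one point. There is a nonzero map between any two nonzero sheaves supported at that point. It follows that the object has only one cohomology sheaf, since a map from the highest to the lowest would give a self-extension of negative degree. It also follows that any two stable sheaves supported at the same point are isomorphic.

Now take $E = \cO_x$ in~\eqref{eqn:extreme}. We find that $A_+ = H[a]$ and $A_- = H[b]$ for a single stable sheaf $H$ supported at $x$, with $a \le 0 \le b$. Comparing phases gives $a \ge b$, so $a = b = 0$. Thus $\cO_x$ is semistable, and $H$ is both a quotient and a subobject of it. The composition $\cO_x \to H \to \cO_x$ is nonzero, hence invertible, so $\cO_x \cong H$.
\end{proof}

\section{Stability Conditions on Total Spaces, I}
\label{sect:total1}

We can now combine the results of the last three sections. The following statement is the common step in the proofs of both theorems.

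\begin{prop}\label{prop:common}
Let $S \subset X$ be a smooth surface that is either $X$ itself or the common zero scheme of some sections of $\cE$. Suppose that $\cE|_S$ has a big line subbundle $N$. Then there is no stability condition on $\Db_X(Y)$ or $\Dc(Y)$ for which $\cO_x$ is stable for every $x \in S$.
\end{prop}
\begin{proof}
Suppose there is one, and let $W = \Tot(N) \subset Y$. By Corollary~\ref{cor:support}, if a $\Gm$-equivariant coherent sheaf on $W$ is supported on $S$, then so are all its stable factors. This applies to all coherent $\cO_S$-modules, and to the sheaves $T(a,b,t)$ of Example~\ref{exa:big}. In particular, some stable factor of $\cO_S$ has support exactly $S$. By Lemma~\ref{lem:equal}, the points of $S$ have a common phase, which we may take to be $1$ after a rotation. All the sheaves just mentioned are then tame, contrary to Proposition~\ref{prop:obstruction}.
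\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective variety of dimension at least two. Let $Y$ be the total space of a vector bundle on $X$ that has an ample, globally generated line subbundle. Then neither $\Db_X(Y)$ nor $\Dc(Y)$ admits a stability condition.

In particular, this holds for the Calabi--Yau variety $\Tot(\omega_X)$ whenever $\omega_X$ is ample and globally generated.
\end{thm}
\begin{proof}
Let $N$ be the subbundle. By Bertini's theorem, $\dim X - 2$ general sections of $N$ cut out a smooth connected surface $S$, and $N|_S$ is ample. By Proposition~\ref{prop:points}, the points of $S$ would be stable for any stability condition. Proposition~\ref{prop:common} shows that there is none.
\end{proof}

\begin{cor}\label{cor:ci}
Let $X \subset \PP^r$ be a smooth variety of dimension at least two, and let $d \in \Z$. The category $\Db_X(\Tot(\cO_X(d)))$ admits a stability condition if and only if $d \le 0$. If $X$ is a complete intersection, then $\Db_X(\Tot(\omega_X))$ admits one if and only if $X$ is not of general type.
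\end{cor}
\begin{proof}
For $d > 0$, use Theorem~\ref{thm:main}. For $d \le 0$, the dual of $\cO_X(d)$ is globally generated, so~\cite[Theorem~1.6]{fam}, as recalled in Section~\ref{sect:intro}, applies. A complete intersection has $\omega_X \cong \cO_X(d)$ for some $d$, and it is of general type exactly when $d > 0$.
\end{proof}

\begin{rmk}
The base need not be of general type for a Calabi--Yau example to arise. The theorem applies to the toric Calabi--Yau fourfold $\Tot(\cO_{\PP^2}(1) \oplus \cO_{\PP^2}(-4))$. The bound on the dimension is needed, because over a curve, slope stability for compactly supported sheaves is a stability condition.
\end{rmk}

\section{Stability Conditions on Total Spaces, II}
\label{sect:total2}

In this section, $N$ is a line bundle on a smooth projective surface $S$, and $Y = \Tot(N)$. We show that in this setting ladders are the only obstruction to geometric stability conditions.

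\begin{thm}\label{thm:surface}
Let $\cD$ be $\Db_S(Y)$ or $\Dc(Y)$. The following are equivalent:
\begin{enumerate}
\item $N$ is not big.
\item $\cD$ has a geometric stability condition.
\end{enumerate}
If the Albanese morphism of $S$ is finite, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\cD$ has a stability condition.
\end{enumerate}
In particular, $\Tot(\omega_S)$ carries a geometric stability condition if and only if $S$ is not of general type.
\end{thm}

We give the proof after a lemma and a proposition. The functor $\pi_*$ identifies compactly supported coherent sheaves on $Y$ with \emph{pairs} $(E,\theta)$, where $E$ is a coherent sheaf on $S$ and $\theta: E \to E \otimes N$. The sheaves supported on $S$ correspond to nilpotent $\theta$. The rank and Chern character of a pair are those of $E$. For a real ample class $H$, a torsion-free pair is \emph{$H$-semistable} if no $\theta$-stable subsheaf has larger slope $H \cdot c_1/\rk$. We write
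\[
\Delta(E) = c_1(E)^2 - 2\rk(E)\ch_2(E)
\qquad\text{and}\qquad
\gamma(E') = \frac{c_1(E')}{\rk E'} - \frac{c_1(E)}{\rk E}
\]
for a torsion-free sheaf $E$ and a nonzero subsheaf $E' \subset E$.

The next lemma is an analogue of Simpson's inequality for Higgs bundles~\cite{sim}. Its proof uses the familiar change of polarization argument, as in~\cite{lan}.

\begin{lem}\label{lem:bg}
If $N$ is not big, then $\Delta(E) \ge 0$ for every real ample class $H$ and every $H$-semistable pair $(E,\theta)$.
\end{lem}
\begin{proof}
Suppose not, and take a counterexample of least rank $r$. Bogomolov's instability theorem~\cite[Theorem~7.3.3]{hl} says that a torsion-free sheaf with $\Delta < 0$ has a subsheaf $E_0$ for which $\gamma_0 = \gamma(E_0)$ satisfies $\gamma_0^2 > 0$ and $\gamma_0 \cdot H > 0$. Since $N$ is not big, there is a nonzero real nef class $\lambda$ with $\lambda \cdot N \le 0$. The Hodge index theorem gives $\lambda \cdot \gamma_0 > 0$. We may therefore choose a rational ample class $H'$ near $\lambda$ with
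\[
\max(0, H' \cdot N) < H' \cdot \gamma_0/r.
\]
The $H'$-slopes in the Harder--Narasimhan filtration of the sheaf $E$ span an interval of length at least $H' \cdot \gamma_0$. So two consecutive slopes differ by more than $H' \cdot N$. If $E_1$ is the term of the filtration that separates them, the map $E_1 \to (E/E_1) \otimes N$ induced by $\theta$ is zero. Thus the pair is not $H'$-semistable.

Let $\Gamma$ be the set of numerical classes $\gamma(E')$ that are nonnegative somewhere on the segment from $H'$ to $H$, where $E'$ runs over saturated $\theta$-stable subsheaves with $0 < \rk E' < r$. This set is finite. Indeed, $E$ embeds in $L^{\oplus r}$ for some line bundle $L$, so $\rk(E')c_1(L) - c_1(E')$ is effective or zero, and the condition defining $\Gamma$ bounds its degree.

The function $H'' \mapsto \max_{\gamma \in \Gamma} \gamma \cdot H''$ is positive at $H'$ and nonpositive at $H$, so it vanishes at some point $H''$ of the segment. The pair is $H''$-semistable, and it has a saturated $\theta$-stable subsheaf $E'$ of rank $0 < r' < r$ with $\gamma(E') \cdot H'' = 0$. Both $E'$ and $E'' = E/E'$ are then $H''$-semistable pairs. With $r'' = r - r'$, we have
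\[
\frac{\Delta(E)}{r} = \frac{\Delta(E')}{r'} + \frac{\Delta(E'')}{r''} - \frac{rr'}{r''}\,\gamma(E')^2.
\]
The right-hand side is nonnegative, by the minimality of $r$ and the Hodge index theorem. This is a contradiction.
\end{proof}

With this inequality in hand, we can follow the tilting construction of~\cite{bri:k3,ab}.

\begin{prop}\label{prop:exist}
Suppose $N$ is not big, and let $H$ be an ample divisor. Then $\cD$ has a geometric stability condition with central charge
\[
Z = \rk - \ch_2 + \sqrt{-1}\, H \cdot c_1.
\]
\end{prop}
\begin{proof}
Among the pairs belonging to $\cD$, let $\cT$ consist of those whose nonzero torsion-free quotient pairs all have positive slope. Let $\cF$ consist of the torsion-free pairs whose nonzero subpairs all have nonpositive slope. These form a torsion pair, so
\[
\cA = \{ A \in \cD \mid h^{-1}(A) \in \cF,\ h^0(A) \in \cT,\ \text{and $h^i(A) = 0$ otherwise} \}
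\]
is the heart of a bounded $t$-structure. Clearly $\deg \ge 0$ on $\cA$. If $\deg A = 0$, then $h^0(A)$ has finite length, and $h^{-1}(A)$ is zero or semistable of slope $0$. Lemma~\ref{lem:bg} and the Hodge index theorem give $\ch_2(h^{-1}(A)) \le 0$. Hence $Z(A) < 0$ unless $A = 0$, and $Z$ is a stability function on $\cA$.

We next show that $\cA$ is noetherian. Let $A_0 \to A_1 \to \cdots$ be a chain of epimorphisms. After dropping finitely many terms, we may assume that $\deg A_i$ is constant and that the surjections $h^0(A_0) \to h^0(A_i)$ are isomorphisms. The kernels $K_i$ of $A_0 \to A_i$ form an ascending chain of objects of degree $0$. For large $i$, the subsheaf $h^{-1}(K_i) \subset h^{-1}(A_0)$ is independent of $i$. If $G$ is the quotient, we have exact sequences
\[
0 \to G \to h^{-1}(A_i) \to h^0(K_i) \to 0.
\]
The middle term is torsion-free on $S$ and the last has finite length, so that length is at most the length of $G^{\vee\vee}/G$. Thus $-Z(K_i)$ is a bounded nondecreasing sequence in $\frac12\Z$. It stabilizes, and so does $K_i$.

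In a descending chain in $\cA$, the degree stabilizes. From then on the successive quotients have degree $0$, so the phases cannot increase. By~\cite[Propositions~2.4 and~5.3]{bri}, $Z$ has the Harder--Narasimhan property and defines a stability condition. It is locally finite because $Z$ has discrete image~\cite[Lemma~4.4]{bri:k3}.

Finally, let $0 \to F \to \cO_x \to Q \to 0$ be exact in $\cA$. Then $F$ is a sheaf of degree $0$, so it has finite length. Its torsion-free subsheaf $h^{-1}(Q)$ must vanish, so $F$ is a subsheaf of $\cO_x$. Hence $\cO_x$ is a simple object of $\cA$, and it is stable of phase $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Proposition~\ref{prop:exist} shows that~(1) implies~(2), and~(2) trivially implies~(3). Proposition~\ref{prop:common} shows that~(2) implies~(1). When the Albanese morphism is finite, Propositions~\ref{prop:points} and~\ref{prop:common} together show that~(3) implies~(1).
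\end{proof}

\section{Graded Sheaves}
\label{sect:graded}

Sheaves on a local Calabi--Yau variety are often counted equivariantly, and we end by noting that Theorem~\ref{thm:main} has no equivariant counterpart. Let $\cE$ be any vector bundle on a smooth projective variety $X$, and let $\cD^{\mathrm{gr}}$ be the category of bounded $\Gm$-equivariant coherent complexes on $Y = \Tot(\cE)$ supported on $X$.

The filtration of $\cD^{\mathrm{gr}}$ by weights is a baric structure in the sense of Achar and Treumann~\cite{at}. As in their staggering construction, one can shift each graded piece in proportion to its weight. The resulting argument is formal; for Calabi--Yau completions, a sharper version is due to Ikeda and Qiu~\cite{iq}.

\begin{prop}
The category $\cD^{\mathrm{gr}}$ admits a stability condition.
\end{prop}
\begin{proof}
By~\cite{li}, $\Db(X)$ has a stability condition, say with heart $\cA$ and central charge $Z$. The objects of $\cA$ have cohomology in a fixed range $[-c,c]$. To see this, choose a finite morphism $g: X \to \PP^d$. Boundedness of the $t$-structure and Serre duality confine the groups $\Hom^i(g^*\cO(j), A)$, for $0 \le j \le d$ and $A \in \cA$, to a fixed range of degrees. Beilinson's resolution then does the same for the cohomology sheaves of $g_*A$.

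Give $\cE^\vee$ weight $-1$, and for $A \in \Db(X)$, let $A\la w\ra$ be its direct image under the zero section, placed in weight $w$. These objects generate $\cD^{\mathrm{gr}}$. The Koszul resolution gives
\[
\Hom^i(A\la w\ra, B\la w-p\ra) \cong \Hom^{i-p}(A, B \otimes \Lambda^p\cE),
\]
where the right-hand side is zero for $p < 0$. Choose an integer $s > 2c$, and let $\cA_w = \cA\la w\ra[sw]$. Then $\Hom^i(\cA_w, \cA_v) = 0$ for $v \ne w$ and $i \le 1$. By the gluing lemma~\cite[Lemma~2.1]{cp}, applied to each finite range of weights, the extension closure of the $\cA_w$ is the heart of a bounded $t$-structure on $\cD^{\mathrm{gr}}$. There are no extensions between different weights, so this heart is $\bigoplus_w \cA_w$. Using $Z$ on each summand gives a stability condition, whose Harder--Narasimhan filtrations are direct sums of those in $\cA$.
\end{proof}

\end{document}
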